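\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\kx}{\mathbf k_x}
\newcommand{\mm}{\overline m}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Compactified stability manifolds of projective K3 surfaces]{The Thurston compactification of the stability manifold of a projective K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

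\begin{document}

\begin{abstract}
Let \(X\) be a complex projective K3 surface. We study the map from its stability manifold to projective space given by the masses of semi-rigid objects, or of spherical objects. In Picard rank one, this map is a homeomorphism onto an open 4-ball, whose boundary contains another 4-ball. In higher Picard rank, the boundary contains a Hilbert cube. So the closure of the image is never a manifold.
\end{abstract}

\maketitle

\section{Introduction}
Much of what is known about the auto-equivalences of the derived category of a K3 surface \(X\) comes from their action on the stability manifold \(\Stab(X)\) \cite{Bri08,BB}. One would like to extend this action to a compactification, as Thurston did for the mapping class group. Bapat, Deopurkar, and Licata \cite{BDL} proposed the following construction. The \emph{mass} of an object \(E\) with Harder--Narasimhan (HN) factors \(E_i\) is \(m_\sigma(E)=\sum|Z_\sigma(E_i)|\). A set of objects \(S\) gives a map
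\[ m\colon \PP\Stab(X)=\Stab(X)/\C\to\PP^S,\qquad \sigma\mapsto[m_\sigma], \]
and one takes the closure of its image. We call the complement of the image in the closure the \emph{boundary}.

Deopurkar \cite{Deo} treated analytic K3 surfaces with \(\Pic X=0\), taking \(S\) to be the semi-rigid objects. He proved that \(m\) is a homeomorphism onto an open ball, and that the closure is a closed ball. He singled out algebraic K3 surfaces as the next goal. For these, a closed ball is expected in \cite[\S~1.2.2]{BDL}, and whether \(m\) is a homeomorphism onto its image is posed as an open problem in \cite{KKO}. We show that the first half of Deopurkar's theorem extends to the generic algebraic K3 surface of every degree, and that the second half fails for every algebraic K3 surface.

\begin{theorem}\label{thm:main}
Let \(X\) be a complex projective K3 surface. Let \(S\) be a set of non-zero objects of \(D^b(X)\) that contains all semi-rigid objects or all spherical objects. Then \(m\colon\PP\Stab(X)\to\PP^S\) is injective, and the following hold.
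\begin{enumerate}
\item If \(\rk\Pic X=1\), then \(m\) is a homeomorphism onto its image. The image is a 4-dimensional open ball, and the boundary contains a 4-dimensional ball.
\item If \(\rk\Pic X\geq2\), then the boundary contains a Hilbert cube \([0,1]^{\mathbf N}\).
\end{enumerate}
In neither case is the closure of the image a topological manifold, with or without boundary.
\end{theorem}

Theorem~\ref{thm:main} collects Proposition~\ref{prop:inj} and Theorems~\ref{thm:homeo} and~\ref{thm:boundary}. We do not decide whether \(m\) is a homeomorphism onto its image when \(\rk\Pic X\geq2\), and we do not treat non-projective surfaces.

The boundary points in the theorem are explicit. An object twisted by the \(n\)th power of an ample line bundle has about \(n^2\) sections. If \(\OO_X\) has mass about \(n^{-2}\), then the wall it defines leaves a visible bend in the limiting mass function. In Picard rank one, the size and position of this bend, together with the limiting central charge, give four parameters. In higher rank, the construction can be applied to its own output, and each application adds a parameter.

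Injectivity for spherical objects is the theorem of Kikuta, Koseki, and Ouchi \cite{KKO}, and we deduce the semi-rigid case from it. That \(\PP\Stab(X)\) is a ball in Picard rank one follows from the work of Bayer and Bridgeland \cite{BB}. Halpern-Leistner and Robotis \cite{HLR} prove an embedding theorem for general categories, for a map that also records phases and for a stronger topology.

Our main tool is to write the mass as an average of projected masses. This parallels the length formula for flat surfaces in \cite{DLR}. Projected masses also appear in Polishchuk's study of the compactification for abelian surfaces \cite{Pol}. The idea of using convexity of mass on a metric completion is from Fan, Lee, and Li \cite{FLL}. They prove convexity away from the added points and announce it in general. We prove the case that we need.

\subsection{Conventions}
Throughout, \(X\) is a complex projective K3 surface and \(\Stab(X)\) is Bridgeland's distinguished component. The space \(\PP^S\) is the projectivisation of \(\R^S\), which has the product topology. We write \(\hom(E,F)=\sum_i\dim\Hom(E,F[i])\), which is symmetric by Serre duality. An object is \emph{spherical} (resp.\ \emph{semi-rigid}) if its graded endomorphism algebra has dimensions \(1,0,1\) (resp.\ \(1,2,1\)) in degrees \(0,1,2\) and vanishes in other degrees. The twist in a spherical object \(A\) is \(T_A\), and \(T=T_{\OO_X}\). The skyscraper and ideal sheaves of a point \(x\) are \(\kx\) and \(I_x\). Ample classes are real unless stated otherwise.

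\subsection{Outline}
Section~\ref{sec:stab} collects facts about \(\Stab(X)\), and Section~\ref{sec:proj} develops projected masses. Section~\ref{sec:embedding} proves the statements about the map \(m\). Section~\ref{sec:boundary} constructs the boundary points. We assume the basic theory of stability conditions from \cite{Bri07}.

\section{Stability conditions on projective K3 surfaces}\label{sec:stab}
\subsection{The Mukai lattice}
The Mukai lattice is \(\cN=\Z\oplus\Pic X\oplus\Z\), with pairing
\[ \bigl((r,c,e),(r',c',e')\bigr)=c\cdot c'-re'-r'e. \]
Mukai vectors satisfy \((v(E),v(F))=-\chi(E,F)\). A \emph{root} is a vector of square \(-2\). The twist \(T\) acts by the reflection \(s(r,c,e)=(-e,c,-r)\) in the root \(v(\OO_X)=(1,0,1)\).

We use the pairing to regard \(\re Z\) and \(\im Z\) as vectors in \(\cN_\R\). Let \(\mathfrak D\) be the space of positive definite planes in \(\cN_\R\), and let \(\mathfrak D^\circ\) consist of the planes orthogonal to no root. Set
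\[ Y=\Stab(X)/\widetilde{\operatorname{GL}}{}_2^+(\R). \]
Stable objects and HN factors depend only on the image \(y\in Y\) of a stability condition. So does the plane \(\Pi(y)\) spanned by \(\re Z\) and \(\im Z\). The map \(\Pi\colon Y\to\mathfrak D^\circ\) is a covering \cite[Theorem~1.1]{Bri08}.

Stability of an object is an open condition, and stable objects satisfy \(v^2\geq-2\). Conversely, every non-zero \(v\in\cN\) with \(v^2\geq-2\) is the class of a semi-stable object, which can be chosen spherical if \(v\) is a root \cite[Theorem~6.8 and Corollary~6.9]{BM14}.

\subsection{Standard stability conditions}
We recall some facts from \cite[\S\S~10--11]{Bri08}. Let \(\beta,\omega\in\Pic(X)_\R\) with \(\omega\) ample. Call \(\beta+i\omega\) \emph{admissible} if \(Z=e^{\beta+i\omega}\) sends no root of positive rank to \(\R_{\leq0}\). In this case there is a unique stability condition with central charge \(Z\) in which all \(\kx\) are stable of phase \(1\). It depends continuously on \(\beta+i\omega\), and its heart is the tilt of \(\operatorname{Coh}X\) at the \(\omega\)-slope \(\beta\cdot\omega\).

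We denote its image in \(Y\) by \(y(\beta+i\omega)\) and call such points \emph{standard}. Any stability condition with plane in \(\mathfrak D^\circ\), for which all \(\kx\) are stable of the same phase, gives a standard point. Admissibility is automatic if \(\omega^2>2\), and we then speak of a \emph{large volume} point. The large volume points form an open subset of \(Y\).

The next lemma makes explicit one case of \cite[Theorem~12.1]{Bri08}. It is the counterpart of the relation \(TW_+=W_-\) in \cite{Deo}.

\begin{lemma}\label{lem:hole}
Fix an ample \(h_0\) with \(h_0^2=1\). Let \(h\) be sufficiently close to \(h_0\) with \(h^2=1\), and let \(z\in\C\) have sufficiently small real part.
\begin{enumerate}
\item If \(1\leq\im z\leq2\), then \(zh\) is admissible, unless \(\re z=0\) and \(|z|^2\leq2\).
\item If \(\im z=1\), then \(y(zh)=T\,y(-2h/z)\) for \(\re z<0\), and \(y(zh)=T^{-1}y(-2h/z)\) for \(\re z>0\).
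\end{enumerate}
\end{lemma}
\begin{proof}
Write \(zh=\beta+i\omega\). The central charge of a root \((r,c,e)\) with \(r>0\) is
\[ \frac{r^2\omega^2-(c-r\beta)^2-2}{2r}+i\,(c-r\beta)\cdot\omega. \]
Suppose it lies in \(\R_{\leq0}\). The Hodge index theorem gives \(r=1\), \(\omega^2\leq2\), and \(-1\leq c^2-(\re z)^2\leq0\). Since \(c^2\) is even, it is zero. The positive definite form \(2(c\cdot h)^2-c^2\) then takes the small value \(2(\re z)^2\) on \(c\). So \(c=0\) and \(\re z=0\). This proves (1).

At \(2ih_0\), the objects \(\kx\) and \(\OO_X[1]\) are simple in the heart \cite{Huy}, and so they are stable of phase \(1\). We have non-split extensions
\[ 0\to\OO_X[1]\to T^{-1}\kx\to\kx\to0,\qquad 0\to\kx\to T\kx\to\OO_X[1]\to0. \]
After a small deformation, the middle term is stable if the sub-object has the smaller phase \cite[Lemma~5.9]{BM11}. This holds uniformly in \(x\), by local finiteness of walls \cite[\S~9]{Bri08}. At \(-2h/z\), the phase of \(\OO_X[1]\) is less than \(1\) if \(\re z<0\), and greater than \(1\) if \(\re z>0\). So \(Ty(-2h/z)\), respectively \(T^{-1}y(-2h/z)\), is standard. It equals \(y(zh)\) because \(s(e^{-2h/z})\) is a multiple of \(e^{zh}\).
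\end{proof}

In particular, \(T\) preserves \(\Stab(X)\). So does tensoring with a line bundle.

\section{Projected masses}\label{sec:proj}
\subsection{Definition}
For \(y\in Y\) and \(0\neq w\in\Pi(y)\), the \emph{projected mass} of an object \(E\) with HN factors \(E_j\) is
\[ m_{y,w}(E)=\sum_j|(w,v(E_j))|. \]
Choose a stability condition \((Z,\cP)\) over \(y\) with \(\im Z=w\), and let \(H^i\) denote cohomology for its heart \(\cP(0,1]\). The function \((w,v(-))\) is additive and non-negative on the heart, and
\[ m_{y,w}(E)=\sum_i m^i(E),\qquad\text{where } m^i(E)=(w,v(H^iE)). \]
Each \(m^i(E)\) is a continuous function of the stability condition \cite[Theorem~A]{HLR}. For \(f\colon E\to F\), set \(\rk f=\sum_i(w,v(\operatorname{image}H^if))\). The long exact sequence gives
\begin{equation}\label{eq:cone}
m_{y,w}(\operatorname{Cone}f)=m_{y,w}(E)+m_{y,w}(F)-2\rk f.
\end{equation}

The mass is an average of projected masses. If \(\sigma\) lies over \(y\) and has central charge \(Z=\xi+iw\), then
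\begin{equation}\label{eq:crofton}
m_\sigma=\frac\pi2\int_0^1m_{y,\,\im(e^{-i\pi t}Z)}\,dt=\int_\R m_{y,\,w+q\xi}\,d\nu(q),\qquad d\nu=\frac{dq}{2(1+q^2)^{3/2}}.
\end{equation}
This is checked on each HN factor. Together, \eqref{eq:cone} and \eqref{eq:crofton} give the triangle inequality for \(m_\sigma\).

\begin{lemma}\label{lem:slice}
Along a path of stability conditions with \(\im Z\) constant, every \(m^i(E)\) is constant.
\end{lemma}
\begin{proof}
Near a given point of the path, the HN filtration of \(E\) refines the one at that point. So we may assume that \(E\) is semi-stable there. If its phase is not an integer, then \(E\) stays in the same shift of the heart nearby. If its phase is an integer, then its stable factors stay stable with \(\im Z=0\), and all \(m^i(E)\) stay zero.
\end{proof}

\subsection{Spherical twists}
Given a bounded t-structure, call a morphism a \emph{ghost} if it vanishes on all cohomology objects.

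\begin{lemma}\label{lem:ghost}
If \(f\colon E\to F\) is not a ghost, then some ghost \(F\to E[2]\) has non-zero Serre pairing with \(f\).
\end{lemma}
\begin{proof}
For some \(i\), the composite \(\tau_{\leq i}E\to E\to F\to\tau_{\geq i}F\) is non-zero. So it pairs non-trivially with a map \(\tau_{\geq i}F\to(\tau_{\leq i}E)[2]\). This map is a ghost for degree reasons. The induced map \(F\to E[2]\) is the one we want.
\end{proof}

\begin{proposition}\label{prop:twist}
Let \(A\) be spherical and let \(\sigma\in\Stab(X)\).
\begin{enumerate}
\item For every \(E\), we have \(m_\sigma(T_AE)+m_\sigma(T_A^{-1}E)\geq2m_\sigma(E)\).
\item If \(E\) is semi-rigid, then \(m_\sigma(T_A^{k+1}E)=m_\sigma(T_A^kE)+\hom(A,E)\,m_\sigma(A)\) for \(k\gg0\).
\end{enumerate}
\end{proposition}
For stable \(A\), the growth rate in (2) is the one behind \cite[Corollary~4.13]{BDL}.
\begin{proof}
By \eqref{eq:crofton}, it suffices to treat the projected masses of the hearts \(\cP(t,t+1]\), uniformly for \(t\in[0,1]\).

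Let \(c\) and \(c'\) be the codimensions of the spaces of ghosts in \(\Hom^*(A,E)\) and \(\Hom^*(E,A)\). By Lemma~\ref{lem:ghost}, we have \(c+c'\leq\hom(A,E)\). The evaluation and co-evaluation maps that define \(T_A^{\pm1}E\) have ranks at most \(c\,m_{y,w}(A)\) and \(c'm_{y,w}(A)\). Now (1) follows from \eqref{eq:cone}.

For (2), we show that every map \(f\colon A[l]\to T_A^kE\) is a ghost when \(k\gg0\). The category generated by \(A\) is that of finite dimensional dg modules over \(\C[u]\), with \(u\) in degree \(-1\). Its objects are sums of shifts of the objects \(A_n\) corresponding to \(\C[u]/u^n\) \cite{KYZ}. Here \(A_n\) is an iterated extension of \(A,A[-1],\dots,A[1-n]\). The space \(\Hom^*(A,A_n)\) is spanned by the inclusion of \(A\) and by a class Serre dual to the projection \(A_n\to A[1-n]\). The projection is an isomorphism on the top cohomology object. So the second class is a ghost, by Lemma~\ref{lem:ghost}.

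Suppose \(f\) is not a ghost. Since \(T_AA=A[-1]\), the sum \(l+k\) is bounded, so \(l\ll0\). The cone \(Q\) of \(E\to T_A^kE\) lies in the category generated by \(A\). The composite \(A[l]\to Q\) is not a ghost, because \(E\) has no cohomology in the degrees where \(A[l]\) does. By the previous paragraph, \(Q\) has a summand \(A_n[l]\). As \(l\ll0\), this summand has no non-zero maps to \(E[1]\). So it is a summand of the indecomposable object \(T_A^kE\). But \(A_1\) is spherical, and \(A_n\) has endomorphisms of negative degree for \(n\geq2\). Neither is semi-rigid.
\end{proof}

\subsection{Large volume}
Let \(\omega\) be ample and \(p\in\R\). Given \(E\), let \(F\) run over the \(\omega\)-slope HN factors of all cohomology sheaves of \(E\), where the torsion subsheaf counts as a factor. Set
\[ D_{\omega,p}(E)=\sum_F|\omega\cdot c_1(F)-p\rk F|,\qquad R(E)=\sum_F\rk F. \]
If \(y\) is standard and \(w=(0,\omega,p)\) lies in \(\Pi(y)\), then the description of the heart gives
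\begin{equation}\label{eq:degree}
m_{y,w}=D_{\omega,p}.
\end{equation}

Now let \(w=(a,c,e)\) with \(a<0\) and \(w^2>2a^2\). The large volume points whose plane contains \(w\) are
\[ y(c/a+zh),\qquad h\text{ ample},\quad h^2=1,\quad |z|^2=w^2/a^2,\quad \im z>\sqrt2. \]
They form a non-empty connected set. Over any of them, take a stability condition with \(\im Z=w\) whose heart contains the \(\kx\). By Lemma~\ref{lem:slice}, the functions \(m_{y,w}\) and \(m^i\) depend only on \(w\). We denote them by \(m_w\) and \(m_w^i\). For a line bundle \(L\), we have
\begin{equation}\label{eq:tensor}
m^i_w(E\otimes L)=m^i_{e^{-L}w}(E),\qquad e^{-L}w=(a,\;c-aL,\;e-c\cdot L+aL^2/2).
\end{equation}

\begin{lemma}\label{lem:limit}
Let \(w_n\) be vectors of negative rank converging to \((0,\omega,p)\), with \(\omega\) ample. Then \(m_{w_n}(E)\to D_{\omega,p}(E)\). If the cohomology sheaves of \(E\) lie in degrees greater than \(i\), then \(m^i_{w_n}(E)\to0\).
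\end{lemma}
\begin{proof}
Take a stability condition over a large volume point with \(\im Z=(0,\omega,p)\) and with \(\kx\) of phase \(1\). It is a limit of stability conditions with \(\im Z=w_n\). These lie over large volume points, and \(\kx\) has phase slightly less than \(1\) in them. So they compute \(m^i_{w_n}\). Now use continuity and \eqref{eq:degree}. For the last claim, note that a sheaf has cohomology only in degrees \(0\) and \(1\) for the tilted heart.
\end{proof}

\section{The mass embedding}\label{sec:embedding}
From now on, \(S\) is as in Theorem~\ref{thm:main}.

\subsection{Injectivity}
\begin{proposition}\label{prop:inj}
The map \(m\colon\PP\Stab(X)\to\PP^S\) is injective.
\end{proposition}
\begin{proof}
By \cite[Theorem~1.2]{KKO}, the masses of spherical objects, up to a common scalar, determine a point of \(\PP\Stab(X)\). Let \(A\) be spherical and let \(x\) be a point of its support. By Proposition~\ref{prop:twist}(2), the masses of the semi-rigid objects \(T_A^k\kx\) determine the mass of \(A\).
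\end{proof}

\begin{lemma}\label{lem:finite}
Fix \(\sigma\) and \(C\). Up to shift, only finitely many spherical objects have \(\sigma\)-mass at most \(C\).
\end{lemma}
\begin{proof}
The stable factors of a spherical object are spherical \cite[Proposition~2.9]{HMS}. The support property bounds their number and their classes. A stable spherical object is determined by its class and phase. Consecutive phases differ by at most \(1\), by Serre duality and indecomposability. So, up to shift, our objects are iterated extensions of bounded length of objects from a finite list. Such extensions occur in a family over a scheme of finite type. Each rigid object occupies an open subset of the base, so there are finitely many.
\end{proof}

\subsection{Convexity in Picard rank one}
For the rest of this section, assume \(\rk\Pic X=1\). Then \(\mathfrak D\) is the hyperbolic plane, and \(\mathfrak D^\circ\) is the complement of one point \(p_\delta\) for each pair of roots \(\pm\delta\). By \cite{BB}, the space \(Y\) is the universal cover of \(\mathfrak D^\circ\). We give it the pulled back metric, of curvature \(-1\).

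Let \(|v|_y\) be the length of the orthogonal projection of \(v\) to \(\Pi(y)\). The \emph{normalised mass} is \(\mm_y(E)=\sum|v(E_j)|_y\). It is the mass for a stability condition over \(y\) with \(\re Z,\im Z\) orthonormal.

If \(v^2\geq0\), then \(\log|v|_y\) is 1-Lipschitz. If \(\Pi(y)\) is at distance \(r\) from \(p_\delta\), then \(|\delta|_y=\sqrt2\sinh r\). Along a path, an upper bound for the derivatives of \(\log|v|_y\), over all non-zero \(v\in\cN\) with \(v^2\geq-2\), also bounds the rate of increase of \(\log\mm_y(E)\). Indeed, the stable factors of \(E\) stay stable nearby, and the triangle inequality applies. In particular,
\begin{equation}\label{eq:lip}
\log\mm_y(E)\text{ is \((\coth r)\)-Lipschitz along paths at distance at least \(r\) from all }p_\delta.
\end{equation}

Distinct points \(p_\delta\) are at distance at least \(\operatorname{arcosh}(3/2)>0.96\). Consider the punctured disk of radius \(1/4\) about \(p_\delta\). We call a component of its preimage in \(Y\) a \emph{fan}. A fan has polar coordinates \((r,\theta)\in(0,1/4]\times\R\).

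Bridgeland's description of the walls and deck transformations \cite[Theorem~12.1 and \S~13]{Bri08} attaches to each fan a spherical object \(A\) of class \(\pm\delta\), stable at some point of the fan. The twist \(T_A\) acts on the fan as a half-turn, and \(T_A^2\) generates its stabiliser in the deck group. The stabilisers of distinct fans meet trivially, so distinct fans have distinct objects up to shift.

On the fan, \(|\delta|_y<1/2\), while \(|v|_y>1/2\) for every \(v\in\cN\setminus\{0,\pm\delta\}\) with \(v^2\geq-2\). (For isotropic \(v\), the length at \(p_\delta\) is \(|(v,\delta)|/\sqrt2\geq1/\sqrt2\).) So \(A\) is stable on the whole fan. Up to shift, it is the only stable object of normalised mass less than \(1/2\).

The metric completion \(\overline Y\) adds one vertex to each fan. It is a geodesic space \cite[Proposition~2.9]{FLL}. A geodesic consists of finitely many hyperbolic segments, which meet at vertices with angles at least \(\pi\).

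\begin{proposition}\label{prop:convex}
For every \(E\), the function \(\mm_y(E)\) extends to a continuous convex function on every geodesic of \(\overline Y\) with end-points in \(Y\).
\end{proposition}
\begin{proof}
Convexity along geodesics contained in \(Y\) is \cite[Proposition~3.7]{FLL}. So consider a fan with object \(A\), and write \(\mm(r,\theta)\) for the mass of \(E\). Orient \(\theta\) so that \(\mm(r,\theta+\pi)\) is the mass of \(T_AE\) at \((r,\theta)\).

The length \(|\delta|_y\) is increasing in \(r\) and independent of \(\theta\). Hence \(\mm(r,\theta)\) is bounded as \(r\to0\), and its logarithm is \(O(r)\)-Lipschitz in \(\theta\). It is convex in \(r\), so it tends to a limit \(m_0\), locally uniformly in \(\theta\). Set
\[ f(\theta)=\lim_{r\to0}\frac{\mm(r,\theta)-m_0}{r}. \]
Convexity along chords whose angle tends to \(\pi\) gives \(f(\theta)+f(\theta+\pi)\geq0\). In particular, \(f\) is finite.

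We claim that \(d(\theta)=f(\theta+\pi)-f(\theta)\) is non-decreasing. Given this, for \(\theta_2\geq\theta_1+\pi\) we have
\[ 2f(\theta_2)\geq d(\theta_2-\pi)\geq d(\theta_1)\geq-2f(\theta_1), \]
which is convexity at the vertex.

To prove the claim, take a normalised stability condition over \((r,\theta)\), and let \(\phi\) be the phase of \(A\). For \(0<t<1\), let \(c(t)\) be the codimension of the ghosts in \(\Hom^*(A,E)\) for the heart \(\cP(\phi+t-1,\phi+t]\). We first show that
\begin{equation}\label{eq:increment}
\mm(r,\theta+\pi)-\mm(r,\theta)=|Z(A)|\Bigl(\hom(A,E)-\pi\int_0^1c(t)\sin\pi t\,dt\Bigr)+o(r).
\end{equation}

In this heart, the evaluation map has rank at most \(c(t)|Z(A)|\sin\pi t\). Fix a small \(\epsilon>0\). Suppose that \(\phi+t\) is at distance at least \(\epsilon\), modulo \(\Z\), from \(\phi\) and from the phases of all factors of \(E\). The number of stable factors other than shifts of \(A\) is bounded, so this excludes a set of \(t\) of measure \(O(\epsilon)\).

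Take \(k\leq\hom(A,E)\) linearly independent maps \(A\to H^jE\), and let \(I\) be the image of \(A^{\oplus k}\). Its phases lie in \([\phi,\phi+t-\epsilon]\), so its mass is at most \(k|Z(A)|/\sin\pi\epsilon\). For small \(r\) this is less than \(1/2\), and then all stable factors of \(I\) are \(A\). The kernel of \(A^{\oplus k}\to I\) is therefore a sum of copies of \(A\), and it vanishes by independence. So the bound on the rank is attained for these \(t\). Now \eqref{eq:cone} and \eqref{eq:crofton} give \eqref{eq:increment}.

A map \(A\to E[j]\) is a ghost exactly when it factors through an object of \(\cP(>\phi+t)\). Let \(\theta\) vary with \(r\) small and fixed, and move \(Z\) by parallel transport. Then \(\arg Z(A)\) turns with speed \(\cosh r\), while the phases of all other stable objects move with speed \(O(r)\). So the differences between those phases and \(\phi\) all move in the same direction. It follows that the categories \(\cP(>\phi+t)\) are nested as \(\theta\) varies. Thus \(c(t)\) is monotone in \(\theta\), in a direction independent of \(r\) and \(t\). By \eqref{eq:increment}, the function \(d\) is monotone. Proposition~\ref{prop:twist}(1) gives \(d(\theta+\pi)\geq d(\theta)\), so \(d\) is non-decreasing.
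\end{proof}

\subsection{Masses and hom functions}
To use convexity, we represent a mass function approximately by a single object.

\begin{lemma}\label{lem:represent}
Let \(\tau\in\Stab(X)\) be very general. For every finite set of objects, there is an object \(W\) and a number \(n>0\) such that each \(E\) in the set satisfies
\[ m_\tau(E)\leq\hom(W,E)/n\leq2m_\tau(E). \]
\end{lemma}
\begin{proof}
Let \(\tau\) lie over \(y\), with \(Z=\xi+iw\). We have \(m_\tau\leq m_{y,\xi}+m_{y,w}\leq\sqrt2\,m_\tau\). So it suffices to approximate \(m_{y,w}\) on the finite set by multiples of hom functions, for a dense set of \(w\in\Pi(y)\).

The group \(O(\cN)\) acts on \(\mathfrak D\) with finite covolume, so the orbit of \((0,0,1)\) is dense in the circle of isotropic lines. We may therefore assume that \(w\) is orthogonal to a vector \(u\) in this orbit. As \(\tau\) is generic and \((u,\cN)=\Z\), the \(\tau\)-stable objects of class \(u\) have a fine moduli space. It is a K3 surface, and the universal family is an equivalence \cite[Lemma~7.3]{BM14}. Pass to this surface. Then \(y\) is standard and \(w\) has rank zero. By \eqref{eq:degree}, it remains to approximate \(D_{H,p}\), with \(H\) integral and ample. We may take \(p\) rational.

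Take \(k\) large and divisible, and a general curve \(C\in|kH|\). By \cite{MR}, the finitely many torsion-free slope HN factors involved restrict to semi-stable bundles \(F\) on \(C\). Every positive rational number is the slope of a semi-stable bundle \(G\) on \(C\) with a non-zero section: push forward an effective line bundle from a cyclic \'etale cover. So if \(F\) has slope less than \(kp\), it embeds in a semi-stable bundle \(F\otimes G\) of slope \(kp\). If \(F\) has slope greater than \(kp\), it receives a generically surjective map from a semi-stable bundle \(F\otimes G^\vee\) of slope \(kp\).

By Faltings' theorem \cite{Fal}, for any finite collection of semi-stable bundles of slope \(kp\), there is a bundle \(V\neq0\) whose tensor product with each of them has no cohomology. Hence \(H^0(F\otimes V)=0\) if \(F\) has slope at most \(kp\), and \(H^1(F\otimes V)=0\) if it has slope at least \(kp\). The complex \(E|_C\) is the sum of its shifted cohomology sheaves. Riemann--Roch now gives
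\[ \dim H^*(C,E|_C\otimes V)=k\rk(V)\,D_{H,p}(E). \]
The left side is \(\hom(W,E)\), where \(W\) is the push-forward of \(V^\vee\otimes K_C\).
\end{proof}

\begin{lemma}\label{lem:probe}
For every \(y\in Y\), there is an object \(B_y\) and a number \(k>0\) such that \(\mm_y(B_y)\leq3k\), and \(\hom(B_y,E)\geq k\,\mm_y(E)\) for all \(E\).
\end{lemma}
\begin{proof}
Let \(w_1,w_2\) be an orthonormal basis of \(\Pi(y)\). For large \(l\), choose semi-stable objects \(B_j\) with \(v(B_j)/l\) close to \(w_j\). After an even shift, \(B_j\) lies in the heart of a stability condition over \(y\) with \(\im Z=w_j\). The spectral sequence with second page \(\Hom(B_j,H^qE[p])\) has only the columns \(p=0,1,2\), so the middle column survives. Therefore
\[ \hom(B_j,E)\geq\sum_q\bigl(v(B_j),v(H^qE)\bigr)\geq l\bigl(m_{y,w_j}(E)-\tfrac1{10}\mm_y(E)\bigr). \]
The last step holds for all \(E\) once \(l\) is large, by the support property. Take \(B_y=B_1\oplus B_2\) and \(k=4l/5\).
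\end{proof}

\subsection{The mass map}
\begin{theorem}\label{thm:homeo}
If \(\rk\Pic X=1\), then \(m\) is a homeomorphism onto its image, and the image is an open 4-ball.
\end{theorem}
\begin{proof}
The space \(\PP\Stab(X)\) is a bundle of open disks over \(Y\cong\R^2\), so it is an open 4-ball.

By Lemma~\ref{lem:finite}, there are countably many spherical objects. Choose a countable \(S_0\subset S\) as follows. Either take all spherical objects, or take the objects \(T_A^k\kx\) from the proof of Proposition~\ref{prop:inj}, together with one \(\kx\) and the twists of \(I_x\) by all line bundles. The mass map to the metrisable space \(\PP^{S_0}\) is continuous and injective.

Suppose that \(m_{\tau_i}\to m_\sigma\) on \(S_0\). It suffices to show that \((\tau_i)\) has a convergent subsequence in \(\PP\Stab(X)\). After a perturbation, we may assume that each \(\tau_i\) is very general. We have two consequences of the convergence.
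\begin{enumerate}
\item[(a)] For every \(E\), the sequence \(m_{\tau_i}(E)\) is bounded, because line bundles split-generate \(D^b(X)\).
\item[(b)] For every spherical \(A\), we have \(m_\sigma(A)\leq\liminf m_{\tau_i}(A)\). In the semi-rigid case, use the inequality \(m_{\tau_i}(T_A^k\kx)\leq m_{\tau_i}(\kx)+k\hom(A,\kx)\,m_{\tau_i}(A)\) and Proposition~\ref{prop:twist}(2).
\end{enumerate}
Let \(\tau_i\) lie over \(y_i\). Below, \(C\) denotes various constants independent of \(i\). By (a), the central charges are bounded in \(\cN_\C\), so \(m_{\tau_i}\leq C\,\mm_{y_i}\).

\emph{Step 1: it suffices to find a convergent subsequence of \((y_i)\).}
Suppose \(y_i\to y\). Pass to a subsequence along which the central charges converge. If the limit spans \(\Pi(y)\), then the \(\tau_i\) converge modulo \(\C\). Otherwise \(m_{\tau_i}\to m_{y,w}\) for some \(w\in\Pi(y)\), possibly zero. Apply (b) to a \(y\)-semi-stable spherical object of class \(\delta\). We get \(|(w,\delta)|\geq|Z_\sigma(\delta)|\geq\|\delta\|/C\) for all roots \(\delta\). This is impossible, since the points \(p_\delta\) accumulate at every isotropic line, including those in \(w^\perp\).

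So assume that \(y_i\) leaves every compact subset of \(Y\). Let \(Y_0\subset Y\) be the complement of the interiors of the fans, with its path metric. It is connected and proper. Let \(y_i'=y_i\) if \(y_i\in Y_0\), and otherwise let \(y_i'\) be the radial projection of \(y_i\) to \(\partial Y_0\). Then \(m_{\tau_i}\leq C\,\mm_{y_i'}\). The points \(y_i'\) also leave every compact set. If not, a subsequence of \((y_i)\) would tend to the vertex of a fixed fan, and the mass of its object would tend to zero, against (b).

\emph{Step 2: a function with an unbounded sub-level set.}
Fix \(o\in Y_0\). Apply Lemma~\ref{lem:represent} to \(\tau_i\), with the objects \(B_o\), \(B_{y_i'}\), and the first \(i\) spherical objects. We get \(W_i\) and \(n_i\). Set \(F_i(y)=\mm_y(W_i)/n_i\). By Lemma~\ref{lem:probe} and the bounds above, \(F_i(o)\leq C\) and \(F_i(y_i')\leq C\). By Proposition~\ref{prop:convex}, we have \(F_i\leq C\) on the geodesic from \(o\) to \(y_i'\).

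Replace each passage of this geodesic through a fan by the arc of \(\partial Y_0\) with the same end-points. On the boundary of a fan, \(\log F_i\) is uniformly Lipschitz by \eqref{eq:lip}. Moreover, \(F_i\) is convex on each progression \(\theta+\pi\Z\), by Proposition~\ref{prop:twist}(1). So \(F_i\) is uniformly bounded on the new path, which lies in \(Y_0\).

By \eqref{eq:lip}, a subsequence of \((F_i)\) converges locally uniformly on \(Y_0\) to a function \(F\). For large \(i\), our paths cross any given sphere about \(o\). Hence \(F\) is bounded on some sequence \(z_j\to\infty\) in \(Y_0\).

\emph{Step 3: the contradiction.}
Let \(z\) lie on the boundary of a fan with object \(A\). The triangle that defines \(T_A\), together with \eqref{eq:lip}, gives
\[ \hom(A,W_i)\,\mm_z(A)\leq\mm_z(W_i)+\mm_z(T_AW_i)\leq C\,\mm_z(W_i). \]
Since \(\mm_z(A)=\sqrt2\sinh(1/4)\), we deduce from (b) that
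\begin{equation}\label{eq:key}
m_\sigma(A)\leq C\,F(z),
\end{equation}
with \(C\) independent of \(z\) and of the fan. By Lemma~\ref{lem:finite}, each sub-level set of \(F\) meets only finitely many fans.

Suppose the \(z_j\) stay at bounded distance from \(\partial Y_0\). We may then assume that they lie on the boundary of a single fan, with object \(A\). So \(F\) is bounded on an infinite subset of an orbit of \(T_A^2\). By \eqref{eq:lip}, the same holds for the orbit of a boundary point of any other fan. That subset meets infinitely many fans, a contradiction.

Otherwise, we may assume that the distance from \(z_j\) to \(\partial Y_0\) tends to infinity. Choose an \(O(\cN)\)-invariant family of horoballs in \(\mathfrak D\) with cocompact complement. Take them small enough to avoid the plane of \(\sigma\) and to have distance at least \(1\) from all \(p_\delta\). For large \(j\), the point \(\Pi(z_j)\) lies in one of them. Choose upper half plane coordinates in which this horoball is \(\{\im\geq1\}\) and \(\Pi(z_j)=it\). Then \(t\to\infty\) with \(j\).

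The points \(i\pm t\) are joined to \(it\) by paths of length \(1+\log t\) in the horoball. They lie at bounded distance from points \(p_{\delta_\pm}\). So \eqref{eq:lip} and \eqref{eq:key} give \(|Z_\sigma(\delta_\pm)|\leq C\,t^{\coth1}\). On the other hand, the plane of \(\sigma\) has height at most \(1\). Its distance \(r\) to one of the points \(i\pm t\) therefore satisfies \(\cosh r\geq t^2/2\). For that sign, \(|Z_\sigma(\delta_\pm)|\geq t^2/C\). Since \(\coth1<2\), this is a contradiction.
\end{proof}

\section{Points of the boundary}\label{sec:boundary}
We return to arbitrary Picard rank. Let \(\mathcal M\) be the closure of \(\{m_\sigma\mid\sigma\in\Stab(X)\}\) under pointwise convergence on all objects. It is preserved by \(T\) and by tensoring with line bundles.

For \(p\in\R\) and \(0<\lambda<1\), the \emph{bend} at \(p\) with ratio \(\lambda\) is the map
\[ b_{p,\lambda}\colon\R\to\R,\qquad b_{p,\lambda}(q)=\max\bigl(q,\;p+\lambda(q-p)\bigr). \]
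For \(z\) in the upper half plane, let \(\nu_z\) be the push-forward of \(\nu\) under \(q\mapsto\re z+q\im z\). Then \(\int|x-q|\,d\nu_z(q)=|z-x|\) for \(x\in\R\). For an ample \(\omega\) and a continuous \(g\colon\R\to\R\) of at most linear growth, set
\[ \mu(\omega,z,g)=\int_\R\Bigl(D_{\omega,g(q)}+(g(q)-q)\,R\Bigr)\,d\nu_z(q). \]
We show that \(\mu(\omega,z,g)\) lies in \(\mathcal M\) when \(g\) is a bend. In higher Picard rank, we show the same for composites of bends.

\subsection{Bending}
\begin{lemma}\label{lem:reflect}
Fix an ample class \(H\). Let \(w=(a,c,e)\) be sufficiently close to \((0,-H,0)\), with \(a<0\).
\begin{enumerate}
\item If \(a+e>0\), then \(m_w(E)=m_{sw}(T^{-1}E)\) for all \(E\).
\item If \(e=0\), then \(m_w(E)=D_{-c,a}(TE)\) for all \(E\).
\end{enumerate}
\end{lemma}
\begin{proof}
Write \(c=-\ell h\) with \(h\) ample and \(h^2=1\). The plane of \(e^{zh}\) contains \(w\) if and only if
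\[ \ell\re z=-e-a|z|^2/2. \]
This is a large circle. Consider its arc near the imaginary axis with \(1\leq\im z\leq2\), and let \(z_0\) be the lower end of the arc. In case (1), we have \(\re z_0<0\), and \(\re z\) can vanish only where \(|z|^2=-2e/a>2\). In case (2), we have \(\re z>0\) on the whole arc.

In both cases the arc is admissible by Lemma~\ref{lem:hole}(1), and its upper end has large volume. So Lemma~\ref{lem:slice} gives \(m_w=m_{y(z_0h),w}\). By Lemma~\ref{lem:hole}(2), the point \(y(z_0h)\) is the image of the large volume point \(y(-2h/z_0)\) under \(T\) in case (1), and under \(T^{-1}\) in case (2). This proves (1). For (2), note that \(-sw=(0,-c,a)\) and use \eqref{eq:degree}.
\end{proof}

Fix ample classes \(\omega\) and \(H\) with \(\omega^2=H^2\), a bend \(b=b_{p,\lambda}\), and classes \(\kappa,\kappa'\in\Pic(X)_\R\). Choose line bundles \(L_n\) at bounded distance from \(n(\omega+H)\). Set
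\[ t_n=\frac{H\cdot L_n-p}{L_n^2/2+\kappa\cdot L_n-1},\qquad \epsilon_n=\frac2{L_n^2},\qquad \xi=(1,\kappa',-\lambda), \]
and
\[ w_n(q)=(-t_n,\;-H+t_n\kappa,\;t_n)+(q-p)\,\epsilon_n\xi. \]
Since \((\omega+H)^2=2H\cdot(\omega+H)\), we have \(nt_n\to1\), while \(\epsilon_n=O(n^{-2})\). So for fixed \(q\), both \(w_n(q)\) and \(sw_n(q)\) tend to \((0,-H,0)\), and both have negative rank for large \(n\).

\begin{proposition}\label{prop:bend}
For every object \(E\) and every \(q\neq p\), we have
\[ \lim_{n\to\infty}m_{sw_n(q)}\bigl(T^{-1}(E\otimes L_n)\bigr)=D_{\omega,b(q)}(E)+(b(q)-q)\,R(E). \]
\end{proposition}
\begin{proof}
Write \(E_n=E\otimes L_n\). The choice of \(t_n\) gives \(e^{-L_n}w_n(p)\to(0,\omega,p)\). For a fixed vector \(u\) of rank \(r\), we have \(\epsilon_ne^{-L_n}u\to(0,0,r)\). The reflection \(s\) fixes \(w_n(p)\), and \(s\xi\) has rank \(\lambda\). Therefore
\begin{equation}\label{eq:limits}
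e^{-L_n}w_n(q)\to(0,\omega,q),\qquad e^{-L_n}sw_n(q)\to(0,\omega,\,p+\lambda(q-p)).
\end{equation}

Suppose \(q>p\). The first and last coordinates of \(w_n(q)\) add up to \((1-\lambda)(q-p)\epsilon_n>0\). By Lemma~\ref{lem:reflect}(1), the quantity in question is \(m_{w_n(q)}(E_n)\). It tends to \(D_{\omega,q}(E)\) by \eqref{eq:tensor}, \eqref{eq:limits}, and Lemma~\ref{lem:limit}.

Suppose \(q<p\), and write \(w=sw_n(q)\). In the same way, \(m_w(E_n)\to D_{\omega,b(q)}(E)\). We may compute \(m_w\) at a large volume point close to \(y(2iH/\sqrt{H^2})\). There \(\OO_X[1]\) is stable, with phase close to that of \(\kx\). Moreover,
\[ (w,v(\OO_X[1]))=(1-\lambda)(p-q)\,\epsilon_n=(b(q)-q)\,\epsilon_n>0. \]
So \(\OO_X[1]\) lies in the heart, and this number is its projected mass.

For large \(n\), the cohomology sheaves of \(E_n\) have no higher cohomology, by Fujita vanishing. Hence \(\epsilon_n\hom(\OO_X,E_n)\to R(E)\). Up to shift, \(T^{-1}E_n\) is the cone of the co-evaluation map
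\[ f\colon E_n\to\bigoplus_i H^i(X,E_n)\otimes\OO_X[2-i]. \]
The projected mass of the target tends to \((b(q)-q)R(E)\). By \eqref{eq:cone}, it remains to show that \(\rk f\to0\).

Let \(\tau\) denote truncation for the standard t-structure. We have \(H^i(X,\tau_{<i}E_n)=0\), so by Serre duality the \(i\)th component of \(f\) factors through \(\tau_{\geq i}E_n\). For our heart, the \(i\)th summand of the target has cohomology only in degree \(i-1\). Thus
\[ \rk f\leq\sum_i m_w^{i-1}\bigl((\tau_{\geq i}E)\otimes L_n\bigr), \]
where \(i\) runs over a fixed finite set. Each term tends to zero by Lemma~\ref{lem:limit}.
\end{proof}

We will integrate this limit over \(q\), using the following observation. Let \(f_n\) be functions of the form \(\sum_j|\alpha_j+\beta_jq|\), and call \(\sum_j|\beta_j|\) the \emph{slope} of such a function. Suppose that, for \(q\neq p\), the \(f_n\) converge to the right side of Proposition~\ref{prop:bend}. By convexity, they converge for all \(q\). We also have
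\[ \bigl|f_n(q)-|q|\operatorname{slope}(f_n)\bigr|\leq f_n(0). \]
So the slopes converge to \(R(E)\), and \(f_n(q)\leq C(1+|q|)\). Hence dominated convergence applies.

\begin{proposition}\label{prop:member}
Let \(\omega\) be ample and let \(z\) lie in the upper half plane.
\begin{enumerate}
\item For every bend \(b\), we have \(\mu(\omega,z,b)\in\mathcal M\).
\item If \(\rk\Pic X\geq2\), then there is \(\lambda\in(0,1)\), depending only on \(X\), such that \(\mu(\omega,z,g)\in\mathcal M\) for every composite \(g\) of bends of ratio \(\lambda\).
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), take \(H=\omega\) and \(\kappa=\kappa'=0\). The plane spanned by \((0,H,0)\) and \(s\xi=(\lambda,0,-1)\) belongs to a large volume point, since \(2/\lambda>2\). So for large \(n\), the plane spanned by \(w_n(p)\) and \(s\xi\) belongs to a large volume point \(y_n\). The plane of \(Ty_n\) contains \(\xi\) and all \(w_n(q)\).

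With the appropriate sign, there is a stability condition \(\sigma_n\) over \(Ty_n\) with central charge \(\pm(\im z)\epsilon_n\xi+iw_n(\re z)\). By \eqref{eq:crofton},
\[ m_{\sigma_n}(E\otimes L_n)=\int m_{y_n,\,sw_n(q)}\bigl(T^{-1}(E\otimes L_n)\bigr)\,d\nu_z(q). \]
By Proposition~\ref{prop:bend}, this tends to \(\mu(\omega,z,b)(E)\).

For (2), fix an integral ample class \(H_0\). Choose a line bundle \(M\) with \(M\cdot H_0=0\) and \(M^2=-2d\), where \(d\geq2\). Set \(\lambda=1/d\). We induct on the number of bends, for all \(\omega\) and \(z\) at once. The base case is (1).

Let \(g=b\circ g'\) with \(b=b_{p,\lambda}\). In Proposition~\ref{prop:bend}, take \(H\) proportional to \(H_0\), and take
\[ \kappa=-\frac{d+1}{2d}M,\qquad\kappa'=\frac Md. \]
Then \(s\xi=\lambda e^M\) and \(\kappa\cdot M=d+1\). A direct computation gives
\[ e^{-M}sw_n(q)=(\alpha_n(q),\,-\omega_n,\,0), \]
where
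\[ \alpha_n(q)=-t_n+\lambda\epsilon_n(q-p),\qquad\omega_n=H-t_n(\kappa+M). \]
The class \(\omega_n\) is ample for large \(n\). Define the auto-equivalence
\[ \Phi_n(E)=T\bigl(M^{-1}\otimes T^{-1}(E\otimes L_n)\bigr), \]
and set \(f_n(q)=D_{\omega_n,\alpha_n(q)}(\Phi_nE)\). By \eqref{eq:tensor} and Lemma~\ref{lem:reflect}(2), for fixed \(q\) and large \(n\) we have
\[ f_n(q)=m_{sw_n(q)}\bigl(T^{-1}(E\otimes L_n)\bigr). \]
So \(f_n\) has the limit given by Proposition~\ref{prop:bend}. Its slope \(\lambda\epsilon_nR(\Phi_nE)\) tends to \(R(E)\).

The map \(\alpha_n\) is affine and increasing. So \(g_n=\alpha_ng'\alpha_n^{-1}\) is a composite of as many bends of ratio \(\lambda\) as \(g'\). By induction, \(\mathcal M\) contains the function
\[ E\mapsto\mu(\omega_n,\alpha_n(z),g_n)(\Phi_nE)=\int\Bigl(f_n(g'(q))+(g'(q)-q)\,\lambda\epsilon_nR(\Phi_nE)\Bigr)d\nu_z(q). \]
The integrand tends to
\[ D_{\omega,g(q)}(E)+(g(q)-g'(q))\,R(E)+(g'(q)-q)\,R(E). \]
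So these functions converge to \(\mu(\omega,z,g)\).
\end{proof}

\subsection{Cubes in the boundary}
\begin{theorem}\label{thm:boundary}
The boundary contains a 4-dimensional ball. If \(\rk\Pic X\geq2\), it contains a Hilbert cube. The closure of the image of \(m\) is not a topological manifold, with or without boundary.
\end{theorem}
\begin{proof}
Take \(\omega\) integral and ample, and set \(h=\omega^2\). The set \(S\) contains either all \(\OO_X(k\omega)\) or all \(I_x(k\omega)\). On the sheaf of degree \(x=kh\) in this family, \(\mu(\omega,z,g)\) takes the value
\[ \ell(x)=\int\bigl(|x-g(q)|+g(q)-q\bigr)\,d\nu_z(q). \]
We have \(\ell(x)/x\to1\) as \(x\to\infty\). So two such functions with the same image in \(\PP^S\) have the same \(\ell\) on \(h\Z\). For a stability condition, the masses of these sheaves grow at least quadratically in \(k\), because \(Z(\kx)\neq0\). So every function \(\mu(\omega,z,g)\in\mathcal M\) gives a point of the boundary.

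First let \(g=b_{p,\lambda}\), and set \(z'=p+\lambda(z-p)\). For \(x\geq p\), the integrand is \(|x-q|\). For \(x\leq p\), it is \((1-\lambda)|p-q|+|x-p-\lambda(q-p)|\). Hence
\[ \ell(x)=\begin{cases}|z-x|&\text{if }x\geq p,\\(1-\lambda)|z-p|+|z'-x|&\text{if }x\leq p.\end{cases} \]
Each branch is an algebraic function, so it is determined by infinitely many of its values. Its branch points give \(z\) and \(z'\). These determine \(\lambda=\im z'/\im z\), and then \(p\). So the continuous map \((z,p,\lambda)\mapsto[\mu(\omega,z,b_{p,\lambda})]\) is injective. Since \(\PP^S\) is Hausdorff, this map embeds any closed 4-ball of parameters in the boundary.

Now let \(\rk\Pic X\geq2\), and take \(\lambda\) from Proposition~\ref{prop:member}(2). For
\[ \mathbf p=(p_1,p_2,\dots)\in\prod_{k\geq1}\bigl[-(2k+1)h,\,-2kh\bigr], \]
set \(g_k=b_{p_k,\lambda}\circ\dots\circ b_{p_1,\lambda}\). We have \(q\leq g_k(q)\leq\max(q,0)\). For fixed \(q\), the value \(g_k(q)\) stabilises, uniformly in \(\mathbf p\), to a value \(g_{\mathbf p}(q)\). By dominated convergence, \(\mu(\omega,i,g_{\mathbf p})\) lies in \(\mathcal M\) and depends continuously on \(\mathbf p\). Its values are
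\[ \ell(x)=x+2\int\max(g_{\mathbf p}(q)-x,\,0)\,d\nu(q). \]
For \(x=-(2k+2)h\), we may replace \(g_{\mathbf p}\) by \(g_k\) in this formula, because the later bends only move points within \((-\infty,x)\). With \(p_1,\dots,p_{k-1}\) fixed, the result is strictly increasing in \(p_k\). So the values of \(\ell\) on \(h\Z\) determine \(p_1,p_2,\dots\) in turn. Thus the Hilbert cube embeds in the boundary.

A manifold contains no Hilbert cube. It remains to prove the last claim when \(\rk\Pic X=1\). By Theorem~\ref{thm:homeo}, the image of \(m\) is locally compact, and hence open in its closure. So if the closure were a manifold, it would have dimension \(4\). By invariance of domain, the 4-ball in the boundary would then contain a non-empty open subset of the closure. This is impossible, because the image is dense.
\end{proof}

\end{document}
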